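\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\map}{\operatorname{map}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Postnikov pieces with finitely generated cohomology]
{On the Postnikov pieces whose cohomology is finitely generated over the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p>n^2$ we determine the $2$-connected Postnikov pieces with homotopy in degrees at most $n$ whose mod $p$ cohomology is finitely generated as an algebra over the Steenrod algebra. They are those whose $k$-invariants are trivial in mod $p$ cohomology. Consequently a $2$-connected Postnikov piece has this property at infinitely many primes if and only if it is a rational $H$-space.
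\end{abstract}

\maketitle

\section*{Introduction}

Which spaces with finitely many homotopy groups satisfy an analogue of the Evens--Venkov theorem? The mod $p$ cohomology of a finite group is Noetherian \cite{Evens, Venkov}. That of an Eilenberg--Mac Lane space usually is not, but by Serre \cite{Serre} and Cartan \cite{Cartan} finitely many classes generate it once the Steenrod algebra $\A_p$ is allowed to act. Castellana, Crespo, and Scherer asked in \cite{CCS} whether this is so for every Postnikov piece of finite type, and they proved it for $H$-spaces \cite[Corollary~3.8]{CCS}. In \cite{CCSloop} they obtained finite generation for some spaces which are not $H$-spaces, such as classifying spaces of Noetherian loop spaces. Modulo nilpotent elements, Powell characterized the finitely generated unstable algebras \cite{Powell}, and Grodal studied the transcendence degree of the cohomology of Postnikov pieces \cite{Grodal}.

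We give a necessary and sufficient condition, valid for all $2$-connected Postnikov pieces as soon as the prime is large compared to the top degree. It says that finite generation holds only when it holds for the obvious reason. Below, $\U_d$ is the $d$-th stage of the Krull filtration of the category of unstable modules, and $Q$ stands for indecomposable elements.

\medskip

\noindent{\bf Theorem~\ref{main}.}
{\it Let $X$ be a $2$-connected Postnikov piece of finite type with $\pi_aX=0$ for $a>n$, and let $p>n^2$. The following are equivalent.
\begin{enumerate}
\item $H^*(X;\F_p)$ is finitely generated as an algebra over $\A_p$.
\item $QH^*(X;\F_p)$ lies in $\U_d$ for some $d$.
\item The graded algebras $H^*(X;\F_p)$ and $H^*(\prod_aK(\pi_aX,a);\F_p)$ are isomorphic.
\item Every $k$-invariant of $X$ is trivial in reduced mod $p$ cohomology.
\item For every elementary abelian $p$-group $V$, the null component of $\map_*(BV,X)$ is a product of spaces $K(\Z/p,j)$.
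\end{enumerate}}

\medskip

If the homotopy groups are $\F_p$-vector spaces, this means that $X$ itself splits as a product of Eilenberg--Mac Lane spaces. Letting the prime vary, we see that the $H$-space hypothesis in \cite{CCS} is essentially necessary.

\medskip

\noindent{\bf Corollary~\ref{rational}.}
{\it Let $X$ be a $2$-connected Postnikov piece with finitely generated homotopy groups. If $X$ is a rational $H$-space, then $H^*(X;\F_p)$ is finitely generated over $\A_p$ for all but finitely many primes. Otherwise it is so for only finitely many primes.}

\medskip

The main step is the implication from (2) to (5), which we prove for all simply connected Postnikov pieces in Theorem~\ref{splitting}. Looking for explicit indecomposable classes is difficult, because a class found at one Postnikov stage may die at the next. We count instead. Let $Z$ be the null component of $\map_*(B\F_p^s,X)$. By Lannes' theory, (2) provides a subalgebra which fills at least half of $H^*(Z;\F_p)$ and whose number of generators is polynomial in $s$. On the other hand, the action of the scalars organizes $Z$ into a tower whose $w$-th layer has rank $O(s^w)$. The last layer which does not split off is then much larger than its base. This forces every subalgebra with so few generators to fill only a negligible part of the cohomology.

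The comparison of Poincar\'e series along fibrations goes back to Serre \cite{Serre}. The use of Lannes' functor and of polynomial degrees to constrain the cohomology of spaces comes from the work on Kuhn's realization conjectures, see \cite{Kuhn, NGPS}. The result was also suggested by Richman's theorem that modular vector invariants are not generated in bounded degree \cite{Richman}, although we do not use it.

We do not obtain a classification for $p\leq n^2$, and when $\pi_2X\neq0$ we only get a necessary condition. Example~\ref{sharp} shows that restrictions of both kinds are needed for Theorem~\ref{main} as stated.

\medskip

\noindent{\bf Conventions.} The prime $p$ is odd, and (co)homology has coefficients in $\F_p$ unless otherwise stated. A Postnikov piece is connected, and it has finite type if its homotopy groups are finitely generated over $\Z$ or over $\Z_p$. We write $X[m]$ for the $m$-th Postnikov section and $X\langle m\rangle$ for the $m$-connected cover. A \emph{finite $p$-space} is a Postnikov piece whose homotopy groups are finite $p$-groups; it is nilpotent. An \emph{$\F_p$-GEM} is a finite product of spaces $K(\Z/p,j)$ with $j\geq1$.

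Let $A$ be a finitely generated $\Z_p$-module, written as a sum of cyclic modules. The \emph{fundamental classes} of $K(A,i)$ are the class $\iota$ of each summand, together with the Bockstein $\beta_r\iota$ for each summand $\Z/p^r$. By \cite{Cartan}, $H^*K(A,i)$ is a free graded commutative algebra. The fundamental classes generate it over $\A_p$, and they generate it as an algebra in degrees at most $2p$.

\section{Subalgebras with few generators}
\label{section counting}

This section contains the two estimates which we will play against each other. For a graded vector space $M$ of finite type we write $P_M(t)=\sum\dim M^i\,t^i$, and for a space $X$ we write $P_X=P_{H^*X}$. Cartan's computation shows that the series of an Eilenberg--Mac Lane space of finite type converges for $0<t<1$. By the Serre spectral sequence, so does that of any nilpotent Postnikov piece of finite type. All inequalities between series are inequalities between their values at such real numbers $t$.

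\begin{lemma}
\label{half}
Let $Z\to Y\to X$ be a fibration of nilpotent Postnikov pieces of finite type with $X$ simply connected, and let $S$ be the image of $H^*Y\to H^*Z$. Then
$$
P_S(t)\geq\Bigl(1-\frac{P_X(t)-1}{t}\Bigr)P_Z(t).
$$
\end{lemma}

\begin{proof}
In the Serre spectral sequence $S^q=E_\infty^{0,q}$, and $E_r^{0,q}/E_{r+1}^{0,q}$ embeds in a subquotient of $H^rX\otimes H^{q-r+1}Z$. Multiply the dimensions by $t^q$ and sum over $q$ and $r\geq2$.
\end{proof}

Since $H^1X=0$, the factor in parentheses is at least $1/2$ for small $t$, whatever the fiber is. We now turn to the upper bound. In $P_{\Omega B}$ all components of $\Omega B$ are counted.

\begin{lemma}
\label{image}
Let $K\xrightarrow{i}W\to B$ be a principal fibration of finite $p$-spaces, where $K$ is an $\F_p$-GEM. Fix $m\geq1$, let $N$ be the dimension of the kernel of $\pi_mK\to H_mW$, and let $C$ be the image of $i^*$. Then $C$ is a free graded commutative algebra, and
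$$
P_C(t)\leq(1+t^m)^{-N}P_K(t),\qquad P_K(t)\leq P_W(t)\,P_{\Omega B}(t).
$$
\end{lemma}

\begin{proof}
The map $i$ is $K$-equivariant, so the coproduct of $H^*K$ sends $C$ into $H^*K\otimes C$. As $H^*K$ is cocommutative, $C$ is a Hopf subalgebra. The Hopf algebra $H^*K$ is primitively generated, hence so is $C$, and $C$ is the restricted enveloping algebra of its primitives \cite[Section~6]{MM}. The $p$-th power map is injective on the even degree primitives of $H^*K$. Therefore $C$ is free.

By \cite[Theorem~4.4]{MM} we have $P_K=P_C\,P_{H^*K//C}$. The dual of $H^*K//C$ is the Hopf subalgebra of $H_*K$ which annihilates the ideal generated by the elements of $C$ of positive degree. It contains every primitive class which dies in $H_*W$. In particular it contains the Hurewicz images of a basis of the kernel of $\pi_mK\to H_mW$. By the K\"unneth theorem the $2^N$ square-free products of these classes are linearly independent. This proves the first inequality.

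For the second, use the Serre spectral sequence of $\Omega B\to K\to W$. The finite $p$-group $\pi_1W$ acts nilpotently on $H^b(\Omega B)$, so that $\dim E_2^{a,b}\leq\dim H^aW\cdot\dim H^b\Omega B$.
\end{proof}

\begin{proposition}
\label{small}
In the situation of Lemma~\ref{image}, let $G$ be a finite $p$-space and put $Z=W\times G$. Let $S$ be the subalgebra of $H^*Z$ generated by a graded subspace $E\subset\widetilde H^*Z$. For all $0<t<\tau<1$ and every integer $R\geq1$,
$$
\frac{P_S(t)}{P_Z(t)}\leq P_{\Omega B}(t)\left(\frac{(1+P_E(t))^R}{(1+t^m)^N}+\Bigl(\frac t\tau\Bigr)^RP_B(\tau)\right).
$$
\end{proposition}

\begin{proof}
Since $C$ is free, it lifts to a subalgebra $C'\subset H^*W$. Let $J$ be the kernel of $i^*$. Then $H^*Z=D\oplus I$, where $D=C'\otimes H^*G$ is a subalgebra and $I=J\otimes H^*G$ is an ideal. Let $E'$ be the projection of $E$ to $I$. We have
$$
S\subset\sum_{r<R}D\cdot(E')^r+I^R.
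$$
The first term has Poincar\'e series at most $P_C\,P_G\,(1+P_E)^R$.

The ideal $J$ is the first stage of the Serre filtration of $H^*W$, so $J^R$ lies in the $R$-th stage. The coefficient system $H^*K$ on $B$ is trivial, because $K$ is connected and the fibration is principal. Hence
$$
P_{I^R}(t)\leq P_K(t)P_G(t)\sum_{a\geq R}\dim H^aB\;t^a\leq P_K(t)P_G(t)\,(t/\tau)^RP_B(\tau).
$$
We add the two bounds and divide by $P_Z=P_WP_G$. The two inequalities of Lemma~\ref{image} give the result.
\end{proof}

\section{The weight tower}
\label{section weights}

From now on we fix $n\geq2$ and a prime $p>n^2$. We construct a tower in which the homotopy groups of a space appear by increasing weight instead of increasing degree.

Let $\Gamma=\F_p^\times$ and let $\omega\colon\Gamma\to\Z_p^\times$ be the Teichm\"uller character. A $\Z_p[\Gamma]$-module $M$ is the direct sum of the submodules $M_w$, $0\leq w\leq p-2$, on which $\Gamma$ acts through $\omega^w$. The \emph{weights} of $M$ are those $w$ for which $M_w\neq0$. The weights of a finite $p$-group with an action of $\Gamma$ are those of the factors of an invariant central series. Weights add up in tensor products, modulo $p-1$. All sums of weights which occur below are at most $n^2-1\leq p-2$, so that we may treat them as integers. This is the reason for our bound on $p$.

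Spaces with an action of $\Gamma$ are pointed, and are considered up to equivariant maps which are weak equivalences. Since $|\Gamma|$ is prime to $p$, Borel cohomology with coefficients in a $\Z_p[\Gamma]$-module $L$ is $H^*(-;L)^\Gamma$.

\begin{definition}
A \emph{weighted space} is a finite $p$-space with an action of $\Gamma$ whose homotopy groups vanish in degrees $\geq n$ and have all their weights in $[1,n-1]$. By the weights of such a space we mean those of its homotopy groups.
\end{definition}

\begin{lemma}
\label{range}
Let $F$ be a weighted space with weights $\geq w$, where $w\geq1$, and let $1\leq j\leq n+1$. The weights of $H_jF$ and of $H_j(F;\Z)$ lie in $[w,j(n-1)]$. If $F=K(A,i)$, then $H_j(F;\Z)_w=0$ for $j\neq i$.
\end{lemma}

\begin{proof}
The group $H^jK(A,i)$ is spanned by products of at most $j$ fundamental classes, and those of $K(A_v,i)$ have weight $v$. This proves the first claim with mod $p$ coefficients for Eilenberg--Mac Lane spaces. For general $F$, refine the Postnikov tower equivariantly to a tower of principal fibrations and use the Serre spectral sequence. The finite $p$-group $H_j(F;\Z)$ has the same weights as its reduction mod $p$, which embeds in $H_jF$.

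When $F=K(A,i)$, products of two or more fundamental classes have weight $>w$. Thus in our range the weight $w$ part of the reduced mod $p$ homology is $A_w/p$ in degree $i$, has the same dimension in degree $i+1$, and vanishes elsewhere. By the universal coefficient theorem all of it comes from $H_i(F;\Z)_w=A_w$.
\end{proof}

\begin{lemma}
\label{serre}
Let $F\to Y\to B$ be an equivariant fibration of weighted spaces, where $F$ has weights $\geq w$. For $0\leq j\leq n$ the natural map
$$
\widetilde H_j(F;\Z)_w\longrightarrow H_{j+1}(B,Y;\Z)_w
$$
is an isomorphism, and $H_{j+1}(B,Y;\Z)_v=0$ for $v<w$.
\end{lemma}

\begin{proof}
The relative Serre spectral sequence
$$
E^2_{a,b}=H_a(B;\widetilde H_b(F;\Z))\Longrightarrow H_{a+b+1}(B,Y;\Z)
$$
is $\Gamma$-equivariant. Put $H=\widetilde H_b(F;\Z)$. The powers of the augmentation ideal $I$ of $\Z[\pi_1B]$ give a finite $\Gamma$-invariant filtration of $H$, with trivial action of $\pi_1B$ on the quotients. By Lemma~\ref{range}, the weights of $E^2_{a,b}$ therefore lie in $[w+1,(a+b)(n-1)]$ when $a\geq1$ and $a+b\leq n+1$.

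For $k\geq1$ the group $I^kH/I^{k+1}H$ is a quotient of $H_1(B;\Z)\otimes I^{k-1}H/I^kH$. When $b\leq n$ it thus has weights $>w$. Hence $E^2_{0,b}=H/IH$ has weights $\geq w$, and its weight $w$ part is $H_w$. Both claims follow.
\end{proof}

\begin{lemma}
\label{hurewicz}
Let $F$ be a weighted space with weights $\geq w$. For $1\leq m\leq n-1$ the Hurewicz map $\pi_mF\to H_m(F;\Z)_w$ is surjective and its kernel has weights $>w$.
\end{lemma}

\begin{proof}
Let $m=1$, and denote by $\gamma_k$ the lower central series of $\pi_1F$. The group $\gamma_{k+1}/\gamma_{k+2}$ is a quotient of $\gamma_1/\gamma_2\otimes\gamma_k/\gamma_{k+1}$. So the commutator subgroup has weights $\geq2w$, which proves the claim.

By Lemma~\ref{serre}, the functors $\widetilde H_j(-;\Z)_w$, $j\leq n$, turn a fibration of weighted spaces with weights $\geq w$ into a long exact sequence. Let $m\geq2$. Lemma~\ref{range} and induction along the refined Postnikov tower give $H_j(F[m-1];\Z)_w=0$ for $m\leq j\leq n$. The sequence of $F\langle m-1\rangle\to F\to F[m-1]$ now shows that $H_m(F;\Z)_w\cong H_m(F\langle m-1\rangle;\Z)_w\cong(\pi_mF)_w$.
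\end{proof}

For a weighted space $Z$, let $G^w_m$ be the smallest $\Gamma$-invariant normal subgroup of $\pi_mZ$ such that the quotient has weights $<w$. We put
$$
L^w_m=G^w_m/G^{w+1}_m.
$$
These groups are natural for equivariant maps. When $m\geq2$ we simply have $L^w_m=(\pi_mZ)_w$.

\begin{proposition}
\label{tower}
Let $Z$ be a weighted space. Each $L^w_m$ is abelian, and $\Gamma$ acts on it through $\omega^w$. There is a tower of weighted spaces
$$
Z\simeq Z_{n-1}\to\dots\to Z_1\to Z_0=*
$$
in which $Z_w\to Z_{w-1}$ is a principal fibration with fiber $K_w=\prod_mK(L^w_m,m)$. The homotopy fiber of $Z\to Z_w$ has weights $>w$, and its homotopy groups are the subgroups $G^{w+1}_m$.
\end{proposition}

\begin{proof}
Suppose we have built an equivariant map $Z\to Z_{w-1}$, surjective on homotopy groups, such that $Z_{w-1}$ has weights $<w$ and the fiber $F_w$ has weights $\geq w$. These conditions imply $\pi_mF_w=G^w_m$.

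For $1\leq m\leq n-1$ put $L_m=H_m(F_w;\Z)_w$. By Lemma~\ref{serre} this is the weight $w$ summand of $H_{m+1}(Z_{w-1},Z;\Z)$. By the universal coefficient theorem and averaging over $\Gamma$, the projection onto this summand is induced by an invariant class in $H^{m+1}(Z_{w-1},Z;L_m)$. These classes define an equivariant map $Z_{w-1}\to\prod_mK(L_m,m+1)$, together with an equivariant null-homotopy of its composite with $Z\to Z_{w-1}$.

Let $Z_w$ be the homotopy fiber of this map. The null-homotopy gives a lift $Z\to Z_w$. On the fibers over $Z_{w-1}$ it restricts to a map $F_w\to\prod_mK(L_m,m)$ which induces, up to sign, the Hurewicz maps of Lemma~\ref{hurewicz}. Its fiber $F_{w+1}$ is also the fiber of $Z\to Z_w$. By that lemma $F_{w+1}$ is connected, it has weights $>w$, and $\pi_mF_{w+1}$ is the kernel of $\pi_mF_w\to L_m$. This completes the inductive step and shows that $L_m=L^w_m$. Finally $F_n$ has no weights at all, so it is contractible.
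\end{proof}

Since $G^{w+1}_m$ has weights $>w$, the Hurewicz map induces a natural homomorphism $L^w_m\to(H_mZ)_w$. We denote its kernel by $\kappa^w_m$.

\begin{lemma}
\label{kappa}
The kernel of $\pi_mK_w\to H_mZ_w$ is $\kappa^w_m$. If, for all $m$, the group $L^w_m$ is killed by $p$ and $\kappa^w_m=0$, then $Z_w\simeq Z_{w-1}\times K_w$.
\end{lemma}

\begin{proof}
Lemma~\ref{serre}, applied to $Z\to Z_w$ and the weight $w+1$, shows that $(H_mZ)_w\cong(H_mZ_w)_w$ for $m\leq n-1$. This gives the first claim. Under the further assumptions each map $L^w_m\to H_mZ_w$ has a linear retraction. These retractions define a map $Z_w\to K_w$ which restricts to an equivalence on the fiber $K_w$.
\end{proof}

\section{Spaces of null-homotopic maps out of $BV$}
\label{section mapping}

In this section $X$ is a simply connected Postnikov piece of finite type with $\pi_aX=0$ for $a>n$. We replace $X$ by its $p$-completion, which changes neither $H^*X$ nor $\map_*(BV,X)$. Let $Y(V)\subset\map(BV,X)$ and $Z(V)\subset\map_*(BV,X)$ be the components of the constant map. As $X$ is simply connected, evaluation is a fibration $Z(V)\to Y(V)\to X$. The group $\Gamma$ acts on $Z(V)$ through scalar multiplication on $V$.

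We use polynomial functors in the sense of Eilenberg and Mac Lane \cite{EM}. Our functors $\Phi$ are contravariant, go from finite dimensional $\F_p$-vector spaces to finite abelian $p$-groups, and satisfy $\Phi(0)=0$. Those of degree $\leq d$ are closed under subquotients and extensions. For such a functor, the $(d+1)$-st differences of the function $\lambda\mapsto\Phi(\lambda\cdot\mathrm{id}_V)$ on $\F_p$ vanish. If the degree is exactly $d$, then $\Phi(\F_p^s)$ contains $\binom sd$ copies of the nonzero $d$-th cross effect of $\Phi$ at $(\F_p,\dots,\F_p)$.

\begin{lemma}
\label{functor}
Let $\Phi$ be a nonzero polynomial functor of degree $<p$ on which $\Gamma$ acts through $\omega^w$, where $1\leq w\leq p-2$. Then $p\Phi=0$, and there is $c>0$ such that $\dim\Phi(\F_p^s)\geq cs^w$ for all large $s$.
\end{lemma}

\begin{proof}
Let $x=[1]-[0]$ in the group ring of the additive group $\F_p$. The function $\lambda\mapsto\Phi(\lambda\cdot\mathrm{id})$ extends to an additive map on $\Z[\F_p]/(x^p)$, and it sends $x$ to the identity. In this ring the relation $(1+x)^p=1$ reads $px(1+xy)=0$ for some $y$. As $x$ is nilpotent we get $px=0$, and so $p\Phi=0$.

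Hence $\Phi(\lambda\cdot\mathrm{id})$ is multiplication by $\lambda^w$. The $w$-th difference of this function is $w!\neq0$, so the degree of $\Phi$ is at least $w$.
\end{proof}

\begin{lemma}
\label{ranks}
The space $Z(V)$ is weighted. Its groups $L^w_m(V)$ are $\F_p$-vector spaces, they are polynomial functors of degree $\leq n-1$ in $V$, and $\dim L^w_m(\F_p^s)=O(s^w)$.
\end{lemma}

\begin{proof}
The Postnikov tower of $X$ filters $\pi_mZ(V)$, naturally in $V$, by subquotients of the groups $\widetilde H^{a-m}(BV;\pi_aX)$ with $m<a\leq n$. For $i\geq1$ the group $H^i(BV;\Z_p)$ embeds in $H^iBV$, and $H^i(BV;\Z/p^r)$ is filtered by subquotients of $H^iBV$. Finally
$$
H^iBV=\bigoplus_{j+2k=i}\Lambda^j(V^*)\otimes S^k(V^*).
$$
The summand indexed by $(j,k)$ has weight and degree $j+k\in[1,i]$, and its dimension for $V=\F_p^s$ is $O(s^{j+k})$. This proves everything, except that $L^w_m(V)$ is killed by $p$, which follows from Lemma~\ref{functor}.
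\end{proof}

We need the following facts about Lannes' functor $T=\mathrm{Id}\oplus\overline T$ and its iterates $T_V=T^{\dim V}$.
\begin{itemize}
\item An unstable module $M$ lies in $\U_d$ if and only if $\overline T^{d+1}M=0$ \cite[Theorem~6.2.4]{Schwartz}. Every finitely generated unstable module lies in some $\U_d$.
\item For an augmented unstable algebra $K$ one has $QT_VK\cong T_VQK$ \cite[Lemma~6.4.2]{Schwartz}.
\item For a simply connected $p$-complete Postnikov piece $X$ of finite type, the map $T_VH^*X\to H^*\map(BV,X)$ is an isomorphism \cite{DS}, \cite[Section~3.4]{Lannes}.
\end{itemize}
The last two give $QH^*Y(V)\cong T_VQH^*X$.

\begin{lemma}
\label{large}
Suppose that $QH^*X\in\U_d$. There are constants $0<t<1$ and $c'$ with the following property. For every $s$, there is a graded subspace $E\subset\widetilde H^*Z(\F_p^s)$ such that $P_E(t)\leq c'(s+1)^d$ and such that the subalgebra $S$ generated by $E$ satisfies $P_S(t)\geq\frac12P_{Z(\F_p^s)}(t)$.
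\end{lemma}

\begin{proof}
Choose $t$ with $(P_X(t)-1)/t\leq1/2$. We have
$$
QH^*Y(\F_p^s)\cong\bigoplus_{j\leq d}\bigl(\overline T^jQH^*X\bigr)^{\oplus\binom sj}.
$$
The series of $\overline T^jQH^*X$ is bounded by that of $Y(\F_p^j)$, so it is finite at $t$. Lift $QH^*Y(\F_p^s)$ to a subspace of $\widetilde H^*Y(\F_p^s)$, and let $E$ be its restriction to $Z(\F_p^s)$. The bound on $P_E(t)$ follows. The subalgebra $S$ is the image of $H^*Y(\F_p^s)$, and Lemma~\ref{half} applies.
\end{proof}

\begin{theorem}
\label{splitting}
Let $X$ be a simply connected Postnikov piece of finite type with $\pi_aX=0$ for $a>n$, and let $p>n^2$. If $QH^*X\in\U_d$ for some $d$, then $Z(V)$ is an $\F_p$-GEM for every $V$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{kappa} and~\ref{ranks} it is enough to show that all the functors $V\mapsto\kappa^w_m(V)$ vanish. Suppose they do not. Choose $w$ maximal such that $\kappa^w_m$ is a nonzero functor for some $m$, and fix such an $m$.

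Let $Z=Z(\F_p^s)$, with its weight tower. By the maximality of $w$ and Lemma~\ref{kappa},
$$
Z\simeq Z_w\times G,\qquad G=\prod_{v>w}K_v.
$$
We apply Proposition~\ref{small} to the principal fibration $K_w\to Z_w\to B=Z_{w-1}$, with $E$ and $t$ as in Lemma~\ref{large} and with a fixed $\tau\in(t,1)$. Let us estimate the terms as $s\to\infty$.

The functor $\kappa^w_m$ is a nonzero subfunctor of $L^w_m$. By Lemmas~\ref{kappa} and~\ref{functor},
$$
N=\dim\kappa^w_m(\F_p^s)\geq cs^w.
$$
By Lemma~\ref{ranks}, the space $B$ is built by fibrations from $O(s^{w-1})$ copies of the spaces $K(\Z/p,j)$, $1\leq j\leq n-1$. Hence
$$
\log P_B(\tau)=O(s^{w-1})\quad\text{and}\quad\log P_{\Omega B}(t)=O(s^{w-1}).
$$
Finally $\log(1+P_E(t))=O(\log s)$.

Take $R=\lceil s^{w-1/2}\rceil$. Proposition~\ref{small} yields
\begin{align*}
\frac{P_S(t)}{P_Z(t)}\leq{}&\exp\Bigl(O(s^{w-1/2}\log s)-cs^w\log(1+t^m)\Bigr)\\
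&+\exp\Bigl(O(s^{w-1})-s^{w-1/2}\log(\tau/t)\Bigr).
\end{align*}
Both terms tend to zero, whereas the left hand side is at least $1/2$ by Lemma~\ref{large}. This is a contradiction.
\end{proof}

\section{Postnikov pieces with finitely generated cohomology}
\label{section classification}

It remains to read off the $k$-invariants of $X$ from the mapping spaces. We keep the assumptions of the previous section. Since the target will vary, we write $Z_V(B)$ for the null component of $\map_*(BV,B)$. The $k$-invariants are the maps $k_m\colon X[m-1]\to K(\pi_mX,m+1)$.

\begin{lemma}
\label{onto}
For every $a$, the map $Z_V(X)\to Z_V(X[a])$ is surjective on homotopy groups.
\end{lemma}

\begin{proof}
Let $P^q$ be the mod $p$ Moore space with top cell in dimension $q$. By Holzsager's splitting \cite{Holzsager}, there is a $(2p-1)$-connected map $\bigvee_{i=1}^{p-1}P^{2i+1}\to\Sigma B\Z/p$. The suspension of a product splits as a wedge of suspended smash products, and $P^q\wedge P^r\simeq P^{q+r}\vee P^{q+r-1}$ for $p$ odd \cite{Neisendorfer}. So for $j\geq1$ there is a $(2p-1)$-connected map to $\Sigma^jBV$ from a wedge of Moore spaces $P^q$ with $q\geq3$. As $n+1\leq2p-1$, it induces bijections on pointed homotopy classes of maps to $X$ and to $X[a]$.

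It therefore suffices to see that $[P^q,X]\to[P^q,X[a]]$ is surjective. This follows from the natural exact sequence
$$
0\to\pi_q\otimes\Z/p\to[P^q,-]\to\operatorname{Tor}(\pi_{q-1},\Z/p)\to0,
$$
since each map $\pi_iX\to\pi_iX[a]$ is either an isomorphism or has trivial target.
\end{proof}

\begin{proposition}
\label{detect}
Suppose that $X$ is $2$-connected and that $Z_V(X)$ is an $\F_p$-GEM for every $V$. Then each $k_m$ is trivial in reduced mod $p$ cohomology.
\end{proposition}

\begin{proof}
Suppose not. Let $m\leq n$ be minimal with $k_m^*\neq0$, and write $B=X[m-1]$ and $k=k_m$. By Lemma~\ref{onto}, some product of Eilenberg--Mac Lane spaces inside $Z_V(X)$ maps to $Z_V(B)$ by an equivalence. Thus $Z_V(B)$ is an $\F_p$-GEM. Moreover $Z_V(k)$ is null-homotopic, because $k$ is null-homotopic on $X$. We show that $Z_V(k)$ is nonetheless nonzero in reduced cohomology for a suitable $V$.

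For $a<m$, the fundamental classes of $K(\pi_aX,a)$ transgress to zero, so they extend to $X[a]$. Choose extensions, and denote their pull-backs to $B$ by $x_1,\dots,x_g$. These classes have degrees between $3$ and $m$. By the Leray--Hirsch theorem $H^*B$ is a free graded commutative algebra, generated by the $x_j$ in degrees $\leq m+2$. Some fundamental class $y$ of $K(\pi_mX,m+1)$, of degree $m+1$ or $m+2$, satisfies
$$
k^*y=f(x_1,\dots,x_g)\neq0.
$$
Let $f_r$ be the nonzero component of the polynomial $f$ of least word length $r$. For degree reasons $2\leq r\leq(m+2)/3<p$.

Take $V=\F_p^r$, so that $H^*BV=\Lambda(e_1,\dots,e_r)\otimes\F_p[u_1,\dots,u_r]$. Consider the evaluation map $Z_V(B)\wedge BV\to B$. For $x\in\widetilde H^*B$, write the pull-back of $x$ as $\sum_\mu x_\mu\otimes\mu$, where $\mu$ runs over the monomials different from $1$. Put $x_{j,i}=(x_j)_{u_i}$. This class has degree $|x_j|-2\geq1$.

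We claim that the $x_{j,i}$ generate a free graded commutative subalgebra of $H^*Z_V(B)$. Say $x_j$ belongs to the cyclic summand $A$ of $\pi_aX$. If $x_j$ extends $\iota$, choose a generator of $H^2(B\Z/p;A)$; its reduction mod $p$ is nonzero. If $x_j$ extends $\beta_\ell\iota$, where $A=\Z/p^\ell$, choose a generator of $H^1(B\Z/p;A)$; its image under $\beta_\ell$ is nonzero. Pulling this generator back along the $i$-th projection of $V$ gives an element of $\pi_{|x_j|-2}Z_V(K(A,a))$. Map it to $Z_V(X[a])$, and lift the result to a homotopy class $\gamma_{j,i}$ of $Z_V(B)$ by Lemma~\ref{onto}.

The class $x_{j,i}$ is nonzero on $\gamma_{j,i}$. Every other class $x_{j',i'}$ coming from a stage $a'\leq a$ vanishes on $\gamma_{j,i}$. The matrix of these pairings is thus triangular and invertible. Decomposable classes vanish on spheres, so the $x_{j,i}$ are linearly independent in $QH^*Z_V(B)$. Since $H^*Z_V(B)$ is free, the claim follows.

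Now consider $(k^*y)_{u_1\cdots u_r}$, which is the pull-back of $y_{u_1\cdots u_r}$ along $Z_V(k)$. Its degree is $|y|-2r>0$. The monomial $u_1\cdots u_r$ is not a product of more than $r$ monomials different from $1$, so only $f_r$ contributes. The result is the full polarization of $f_r$ in the variables $x_{j,i}$. The substitution $x_{j,i}\mapsto x_j$ preserves parity and turns this polynomial into $r!\,f_r\neq0$. By the claim, $(k^*y)_{u_1\cdots u_r}$ is therefore nonzero. This is the desired contradiction.
\end{proof}

\begin{theorem}
\label{main}
Let $X$ be a $2$-connected Postnikov piece of finite type with $\pi_aX=0$ for $a>n$, and let $p>n^2$. The following are equivalent.
\begin{enumerate}
\item $H^*X$ is finitely generated as an algebra over $\A_p$.
\item $QH^*X$ lies in $\U_d$ for some $d$.
\item The graded algebras $H^*X$ and $H^*(\prod_aK(\pi_aX,a))$ are isomorphic.
\item Every $k$-invariant of $X$ is trivial in reduced mod $p$ cohomology.
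\item For every elementary abelian $p$-group $V$, the null component of $\map_*(BV,X)$ is an $\F_p$-GEM.
\end{enumerate}
\end{theorem}

\begin{proof}
None of the conditions is affected by $p$-completion. If (1) holds then $QH^*X$ is a finitely generated unstable module, whence (2). Theorem~\ref{splitting} shows that (2) implies (5), and Proposition~\ref{detect} that (5) implies (4).

Assume (4). The fundamental classes of each $K(\pi_aX,a)$ extend to $X[a]$, so the Leray--Hirsch theorem applies to every Postnikov fibration. These finitely many extensions generate $H^*X$ over $\A_p$, which is (1). As the cohomology of each fiber is a free algebra, we also get (3).

Finally, if some $k_m^*$ is nonzero, the Serre spectral sequence of $X[m]\to X[m-1]$ does not collapse. Then $P_X<\prod_aP_{K(\pi_aX,a)}$, and (3) fails.
\end{proof}

\begin{corollary}
\label{rational}
Let $X$ be a $2$-connected Postnikov piece with finitely generated homotopy groups. If $X$ is a rational $H$-space, then $H^*(X;\F_p)$ is finitely generated over $\A_p$ for all but finitely many primes. Otherwise it is so for only finitely many primes.
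\end{corollary}

\begin{proof}
The space $X$ is a rational $H$-space exactly when all its $k$-invariants have finite order. In that case (4) holds at all primes which do not divide these orders. Otherwise, the image of some $k_m$ under a homomorphism $\pi_mX\to\Z$ is an element of infinite order in the finitely generated group $H^{m+1}(X[m-1];\Z)$. Its reduction mod $p$ is nonzero for all but finitely many $p$, and then (4) fails.
\end{proof}

When $\pi_mX$ is an $\F_p$-vector space, $k_m$ is null-homotopic as soon as it is trivial in mod $p$ cohomology. This gives the following rigidity statement.

\begin{corollary}
Let $X$ be as in Theorem~\ref{main}, and suppose that its homotopy groups are elementary abelian $p$-groups. Then $H^*X$ is finitely generated over $\A_p$ if and only if $X$ is a product of Eilenberg--Mac Lane spaces. \qed
\end{corollary}

The theorem also restricts the finite complexes whose Postnikov sections can have finitely generated cohomology.

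\begin{corollary}
Let $M$ be a $2$-connected finite complex of dimension $D$, let $n\geq2D$, and let $p>n^2$. If $H^*(M[n])$ is finitely generated over $\A_p$, then $H^*M$ is an exterior algebra on generators of odd degree.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $H^*M$ agrees in degrees $\leq2D$ with a free graded commutative algebra. The latter therefore vanishes in degrees $D+1,\dots,2D$. Let $\Lambda$ be its subalgebra on the generators of degree $\leq D$. If $\Lambda$ had a nonzero monomial of degree $>D$, then some factor of this monomial would have its degree in that gap. So $\Lambda$ is concentrated in degrees $\leq D$. Hence it is exterior, and it coincides with $H^*M$.
\end{proof}

For instance, if $k\geq2$, $n\geq4k$, and $p>n^2$, then $H^*(S^{2k}[n])$ is not finitely generated over $\A_p$, and its module of indecomposable elements lies in no stage of the Krull filtration.

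\begin{example}
\label{sharp}
(a) Let $c\neq0$ be an integer, and let $X$ be the homotopy fiber of the map $K(\Z,3)\times K(\Z,3)\to K(\Z,6)$ given by $c$ times the product of the two integral classes. For $p>25$, the cohomology of $X$ is finitely generated over $\A_p$ exactly when $p$ divides $c$. So the exceptional primes of Corollary~\ref{rational} do occur, and at a single prime finite generation does not force an $H$-structure.

(b) The homotopy fiber of $\mathcal P^1\colon K(\Z/p,3)\to K(\Z/p,2p+1)$ is an $H$-space with top homotopy group in degree $n=2p$. It satisfies (1) by \cite[Corollary~3.8]{CCS}, but not (4). Some lower bound on $p$ is thus necessary.

(c) The section $S^2[3]$ is the homotopy fiber of the square $K(\Z,2)\to K(\Z,4)$, so it does not satisfy (4). In the Serre spectral sequence of $K(\Z,3)\to S^2[3]\to K(\Z,2)$, the class $\iota_3$ kills the square of the generator $x$ of the base, and all the other generators of $H^*K(\Z,3)$ survive. Thus $x$ and an extension of $\mathcal P^1\iota_3$ generate the cohomology over $\A_p$. The connectivity assumption cannot be dropped.
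\end{example}

\begin{remark}
Theorem~\ref{splitting} still gives a necessary condition when $X$ is only simply connected. If $\pi_2X$ is torsion free, the components of $\map_*(BV,K(\pi_2X,2))$ are contractible, so that $Z_V(X\langle2\rangle)\simeq Z_V(X)$. Hence, for $p>n^2$, if $H^*X$ is finitely generated over $\A_p$, then $X\langle2\rangle$ satisfies all the conditions of Theorem~\ref{main}.
\end{remark}

\end{document}
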